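# Sharp constants in the uniform stability theorem for inverse Sturm–Liouville problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savchuk and Shkalikov proved that two classical inverse Sturm–Liouville problems are Lipschitz stable on the set of spectral data with norm at most $r$ and separation at least $h$. We determine the size of the best Lipschitz constant, for both problems and every Sobolev index $\theta\ge0$. For fixed $r$ it is comparable to a power of $h$, which we compute exactly. Uniformly in large $r$ and in $h$, its logarithm is comparable to $r^{2/(2\theta+3)}\log(1/h)$.

## 1. Introduction

### Setting

For real $\sigma\in L^2(0,\pi)$, the equation $-y''+\sigma'y=z^2y$ means the system
$$y'=\sigma y+y^{[1]},\qquad (y^{[1]})'=-\sigma y^{[1]}-(\sigma^2+z^2)y. \tag{1}$$
Let $y(x,z)$ be the solution with $y(0)=0$, $y^{[1]}(0)=z$. Let $\lambda_k$ and $\mu_k$ be the eigenvalues for the conditions $y(0)=y(\pi)=0$ and $y(0)=y^{[1]}(\pi)=0$, respectively. Following [SS], we recover $\sigma$ from one of two sequences $s$.

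* **Problem B (two spectra).** Here $s_{2k-1}=\sqrt{\mu_k}-k+\frac12$ and $s_{2k}=\sqrt{\lambda_k}-k$. Put $\rho_k=k+2s_k$ and $\eta=2h$.
* **Problem D (spectral function).** Here $s_{2k}=\sqrt{\lambda_k}-k$ and $s_{2k-1}=\alpha_k-\frac\pi2$, where $\alpha_k=\int_0^\pi y(x,\sqrt{\lambda_k})^2dx$. Put $\rho_k=k+s_{2k}$ and $\eta=h$. The function $\sigma$ is taken modulo constants.

We write $\|\sigma\|_\theta$ for the norm in $H^\theta=W_2^\theta(0,\pi)$, or for the quotient norm in Problem D. The data space $l^\theta$ of [SS] consists of the sequences $s=t+\sum c_i\mathbf e_i$, with
$$\|s\|_\theta^2=\sum k^{2\theta}|t_k|^2+\sum|c_i|^2 .$$
The finitely many $\mathbf e_i$ are the following, for integers $1\le j\le\theta+\frac12$.

* In Problem B they are $(k^{-j})$ and $((-1)^kk^{-j})$, with $j$ odd.
* In Problem D they have $(2k)^{-j}$ in position $2k$ (for odd $j$) or in position $2k-1$ (for even $j$), and zeros elsewhere.

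For $r>0$ and $0\le h\le\frac14$, let $\Omega(r,h)$ be the convex set of real $s$ such that
$$\|s\|_\theta\le r,\qquad \rho_1\ge1,\qquad \rho_{k+1}-\rho_k\ge\eta,\qquad\text{and, in Problem D, }\ \alpha_k\ge h .$$
For $h>0$, each $s\in\Omega(r,h)$ is the data of a unique $\sigma(s)$ [SS, Theorems 2.1 and 3.4]. We study the optimal constants
$$R(r,h)=\sup_{s\in\Omega(r,h)}\|\sigma(s)\|_\theta,\qquad L(r,h)=\sup_{s\ne\tilde s\in\Omega(r,h)}\frac{\|\sigma(s)-\sigma(\tilde s)\|_\theta}{\|s-\tilde s\|_\theta}.$$

### Previous results

Savchuk and Shkalikov [SS, Theorems 2.12 and 3.8], [SS2] proved that $R$ and $L$ are finite for $\theta>0$. They note that the constants grow as $r\to\infty$ or $h\to0$, but their compactness argument gives no rate. Hryniv [H] proved finiteness for $0\le\theta\le1$, including the endpoint $\theta=0$.

Uniform stability has since been extended to non-self-adjoint, matrix and higher-order operators and to graphs [B1, B2, B3, CB]. In [B1], finding formulas for the constants is explicitly left aside. To my knowledge, no rate of growth for $R$ or $L$ was known, even for $\sigma'\in L^2$, that is, for $\theta=1$.

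### New results

Let $N=N(r)$ be the largest number of coinciding $\rho_k$ that occurs in $\Omega(r,0)$. Define $\nu=\nu(r)$ as follows.

* In Problem B, $\nu=N-1$.
* In Problem D, $\nu=2(N-1)$ if $N\ge2$. If $N=1$, put $\nu=1$ when some $\alpha_k$ vanishes at a point of $\Omega(r,0)$, and $\nu=0$ otherwise.

Put
$$\kappa=\frac{2\theta+1}{6}\quad(\theta>0),\qquad \kappa=\frac12\quad(\theta=0).$$

**Theorem A (exact order in $h$).** *Fix $\theta\ge0$ and $r>0$. In both problems, if $\nu\ge1$, then*
$$R(r,h)\asymp h^{-\nu\kappa},\qquad L(r,h)\asymp h^{-1-\nu\kappa}\qquad(0<h\le\tfrac14).$$
*If $\nu=0$, then $R\asymp L\asymp1$. The implied constants depend only on $\theta$ and $r$.*

**Theorem B (joint growth).** *Fix $\theta\ge0$ and put $K=(1+r)^{2/(2\theta+3)}$. There are $c,C,r_0>0$, depending only on $\theta$, such that in both problems, for $r\ge r_0$ and $0<h\le\frac14$,*
$$h^{-cK}\le R(r,h)\le h^{-CK},\qquad h^{-cK}\le L(r,h)\le h^{-CK}.$$
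*The upper bounds hold for all $r>0$.*

For example, if $\theta=1$ and $N\ge2$, then $L\asymp h^{-(N+1)/2}$ in Problem B and $L\asymp h^{-N}$ in Problem D. For large $r$ one has $\log L\asymp r^{2/5}\log(1/h)$.

For $\theta=0$, $N$ is the largest integer with $N(N^2-1)\le48r^2$ in Problem B, and with $N(N^2-1)\le12r^2$ in Problem D. The exponent $\kappa$ jumps at $\theta=0$ because only then can eigenvalues collide at arbitrarily high frequency.

These results concern the inverse map. We do not study the Lipschitz constant of the direct map.

**Methods and credit.** The use of positivity in the Gelfand–Levitan equation, and of Fourier series to encode the data, follows [HM, H]. Finite-rank changes of the spectral measure are classical; compare [SS, Lemma 3.1]. Divided differences are a standard tool for clustered exponentials [AI]. For general quantitative Riesz bounds related to Lemma 2(b), see [AN].

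In Sections 2–6, constants $c,C$ depend only on $\theta$.

## 2. Reduction to one reconstruction formula

Let $\rho_k^2$ and $\alpha_k$ be the Dirichlet data of a real $\sigma\in L^2(0,\pi)$. Write $\rho_k=k+a_k$. Extend $\rho$ and $a$ to odd sequences on $\mathbb Z$. Sums and products over $\mathbb Z$ are taken symmetrically. We use two known facts; see [HM] and [H, §§2–3].

First,
$$\Delta(z):=y(\pi,z)=\pi z\prod_{k\ge1}\frac{\rho_k^2-z^2}{k^2}.$$

Second, we have the Gelfand–Levitan formula. For a function $\varphi$, put $F(x,t)=\varphi(|x-t|)-\varphi(x+t)$. Let $F_x$ be the operator with this kernel on $L^2(0,x)$. With the bilinear pairing $\langle f,g\rangle=\int_0^xfg$, define
$$\mathcal G(\varphi)(x)=2\varphi(2x)+2\big\langle(I+F_x)^{-1}F(x,\cdot),F(x,\cdot)\big\rangle .$$
Then $\sigma=\mathcal G(\varphi)+\text{const}$, where
$$\varphi(t)=\frac1\pi\sum_{k\ge1}\big[(1+b_k)\cos\rho_kt-\cos kt\big],\qquad 1+b_k=\frac{\pi}{2\alpha_k}. \tag{2}$$
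For this $\varphi$ and real $f$,
$$\langle(I+F_x)f,f\rangle=\sum_{k\ge1}\alpha_k^{-1}\hat f(\rho_k)^2,\qquad \hat f(z)=\int_0^xf(t)\sin zt\,dt. \tag{3}$$
A change of variables gives the scaling rule
$$\mathcal G(\varphi_d)(\xi)=d\,\mathcal G(\varphi)(d\xi),\qquad \varphi_d(t)=d\,\varphi(dt). \tag{4}$$

**Reflection.** Put
$$u_{kj}=\frac{a_k-a_j}{k-j},\qquad D_k=\prod_{j\ne k}(1+u_{kj})=\prod_{j\ne k}\frac{\rho_k-\rho_j}{k-j}.$$
Comparing $\Delta$ with $\sin\pi z$ gives $|\Delta'(\rho_k)|=\pi D_k$.

The function $\sigma^*(x)=-\sigma(\pi-x)$ has the same Dirichlet spectrum as $\sigma$. Its norming constants are $\alpha_k^*=\alpha_k/\beta_k^2$, where $\beta_k=|y^{[1]}(\pi,\rho_k)|/\rho_k$. The Lagrange identity gives $\alpha_k=|\Delta'(\rho_k)|\beta_k/2$. Hence
$$\alpha_k\alpha_k^*=(\pi D_k/2)^2. \tag{5}$$

**Doubling.** In Problem B, replace $\sigma$ by the function that equals $2\sigma(2x)$ on $(0,\pi/2)$ and is odd about $\pi/2$. Splitting eigenfunctions into even and odd ones shows that its Dirichlet eigenvalues are $4\mu_1,4\lambda_1,4\mu_2,\dots$, which are the $\rho_k^2$. By (5),
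$$\alpha_k=\alpha_k^*=\pi D_k/2\qquad\text{(Problem B)}. \tag{6}$$
From now on, $\sigma$ in Problem B denotes this doubled function, and its $H^\theta$ norm is taken on $(0,\pi/2)$.

Let $\Pi g$ be $g$ minus its mean over $(\pi/4,3\pi/4)$. Then $\sigma=\Pi\mathcal G(\varphi)$ in Problem B. In Problem D we choose this representative, whose norm is equivalent to the quotient norm.

**Complex data.** For $s\in\Omega(r,h)$ and a real unit vector $v\in l^\theta$, we consider the data $s+\zeta v$ with $\zeta\in\mathbb C$. We define $\rho_k,D_k,\alpha_k,\alpha_k^*,\varphi$ by the same formulas, including (5) and (6). We use the following principle.

> **(P)** Suppose that for every such $s,v$ there is a holomorphic $L^2$-valued function $\sigma_\zeta$ on $|\zeta|<\varrho$, with $\|\sigma_\zeta\|_\theta\le B$, that equals $\sigma(s+\zeta v)$ whenever $s+\zeta v\in\Omega(r,h)$. Then $R\le B$ and $L\le2B/\varrho$.

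Indeed, boundedness makes $\sigma_\zeta$ holomorphic in $H^\theta$. Schwarz's lemma gives $\|\sigma_\zeta-\sigma_0\|_\theta\le2B|\zeta|/\varrho$. Now subdivide segments in the convex set $\Omega(r,h)$.

The functions of $\zeta$ below are built from operator inverses and from convergent series and products with locally bounded partial sums. They are therefore holomorphic, and our task is to bound them.

## 3. Estimates for the data

**Lemma 1.** *On $\Omega(r,0)$ we have $\|a\|_{\ell^2}\le CK^{3/2}$ and $\|a\|_{\ell^\infty}\le CK$. In particular, $N\le CK$.*

*Proof.* For $k\ge1$ write $a_k=t_k+p_k$. Here $\sum k^{2\theta}t_k^2\le4r^2$, and $p_k=P_\pm(1/k)$ according to the parity of $k$. The polynomials $P_\pm$ have degree at most $\theta+\frac12$ and vanish at $0$. Put $[p]_n^2=n^{-1}\sum_{n\le k<2n}p_k^2$, and similarly for other sequences.

On this finite-dimensional space of polynomials, the forms $n^{-1}\sum P(n/k)^2$, summed over $k\in[n,2n)$ of one parity, converge to the positive definite form $\frac12\int_1^2P(1/x)^2dx$. Thus, for $n\ge n_0(\theta)$,
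$$|p_k|\le C_0\,(n/k)\,[p]_n\qquad(k\ge n). \tag{7}$$

Choose an integer $n$ with $\max(K,n_0)\le n\le CK$, and put $m=\lceil2C_0+2\rceil n$. Then $[p]_m\le\frac12[p]_n$. Since $r\le K^{\theta+3/2}$, we also have $[t]_n,[t]_m\le2K$.

For $k\le m\le j<2m$, monotonicity of $\rho$ gives $-m\le a_k\le2m+a_j$. Hence
$$\max_{k\le m}|a_k|\le2m+[a]_m\le CK+\tfrac12[p]_n .$$
Also $[p]_n\le2K+\max_{k\le m}|a_k|$. So both $[p]_n$ and this maximum are at most $CK$.

By (7), $|p_k|\le CK^2/k$ for $k\ge n$. Moreover $\sum_{k\ge n}t_k^2\le4r^2n^{-2\theta}\le4K^3$. This proves the $\ell^2$ bound.

Finally, $a_{k+j}\ge a_k-j$ for $k\in\mathbb Z$ and $j\ge0$. So $a_k\ge1$ implies $\|a\|_{\ell^2}^2\ge ca_k^3$. Since $a$ is odd, the $\ell^\infty$ bound follows. ∎

**Lemma 2.** *Let $s\in\Omega(r,h)$ with $h>0$.*

(a) *We have $\eta^{CK}\le D_k\le e^{CK}$. Also $D_k\asymp\prod_{j\ne k}\min(1,|\rho_k-\rho_j|)$, with constants depending only on $\theta$ and $r$.*

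(b) *Every $\Phi$ in the Paley–Wiener space $PW_\pi$ satisfies $\|\Phi\|_{L^2(\mathbb R)}^2\le\eta^{-CK}\sum_{k\in\mathbb Z}|\Phi(\rho_k)|^2$.*

(c) *If $a$ is changed by a complex odd sequence $\hat a$ with $\|\hat a\|_{\ell^2}\le\eta/4$, then $D_k$ is multiplied by $\exp O(K\|\hat a\|_{\ell^2}/\eta)$.*

*Proof.* Choose $Y=CK\ge2$ with $\|a\|_{\ell^\infty}\le Y/2$ and $\|a\|_{\ell^2}\le Y^{3/2}$. We have
$$\frac{\Delta(z)}{\sin\pi z}=\prod_j\Big(1+\frac{a_j}{j-z}\Big).$$
For $|\operatorname{Im}z|\ge Y$, each fraction $a_j/(j-z)$ has modulus at most $\frac12$. By Cauchy–Schwarz, their moduli sum to at most $CK$. So
$$e^{-CK}\le|\Delta(z)/\sin\pi z|\le e^{CK}\qquad(|\operatorname{Im}z|\ge Y). \tag{8}$$

(a) The product for $\Delta$ gives
$$\frac{|\Delta(\rho_k+iY)|}{\pi YD_k}=\prod_{j\ne k}\Big(1+\frac{Y^2}{(\rho_k-\rho_j)^2}\Big)^{1/2}.$$
Here $|\rho_k-\rho_j|\ge\eta|k-j|$ always, and $|\rho_k-\rho_j|\ge|k-j|/2$ when $|k-j|\ge2Y$. The product therefore lies between $1$ and
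$$\eta^{-4Y}\prod_{m\ge1}(1+4Y^2/m^2)\le\eta^{-4Y}e^{2\pi Y}.$$
With (8), this gives the first claim. For the second, the factors with $|k-j|\ge2Y$ have bounded product, and each remaining factor is comparable to $1/\min(1,|\rho_k-\rho_j|)$.

(b) By (8), $\Delta$ is a sine-type function of type $\pi$ with separated zeros. Levin's interpolation theorem [L, Lecture 22] gives
$$\Phi(z)=\Delta(z)\sum_k\frac{c_k}{z-\rho_k},\qquad c_k=\frac{\Phi(\rho_k)}{\Delta'(\rho_k)}.$$
By Plancherel's theorem and Ingham's upper inequality for $\eta$-separated frequencies,
$$\|\Phi\|^2\le e^{2\pi Y}\|\Phi(\cdot+iY)\|^2\le e^{CK}\int_0^\infty e^{-2Yt}\Big|\sum c_ke^{-i\rho_kt}\Big|^2dt\le\frac{e^{CK}}\eta\sum|c_k|^2 .$$
Now apply (a).

(c) The multiplier is $\prod_{j\ne k}(1+v_j)$, where $v_j=(\hat a_k-\hat a_j)/(\rho_k-\rho_j)$ and $|v_j|\le\frac12$. Both $\sum|v_j|^2$ and $\sum|\hat a_j|/|\rho_k-\rho_j|$ are $O(\|\hat a\|_{\ell^2}/\eta)$. Subtracting $\sum_{j\ne k}(k-j)^{-1}=0$, we also get
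$$\Big|\sum_{j\ne k}\frac1{\rho_k-\rho_j}\Big|\le\sum_{j\ne k}\frac{|a_k-a_j|}{\eta(k-j)^2}\le\frac{CK}\eta .$$
Taking the logarithm of the multiplier proves the claim. ∎

## 4. From the data to $\varphi$

Let $\mathcal H=H^\theta(0,2\pi)$ in Problem D, and $\mathcal H=H^\theta(0,\pi)\oplus H^\theta(\pi,2\pi)$ in Problem B. Let $X$ be the space of sequences $(c_k)_{k\in\mathbb Z}$ with $\sum c_ke^{ikt}\in\mathcal H$, with the induced norm. It has three properties.

**(X1)** $X$ contains the weighted space $\ell^2_\theta(\mathbb Z)$ and the sequences $k^{-j}$, $j\ge1$, set to zero at $k=0$. Indeed, $k^{-j}$ corresponds to a polynomial on $(0,2\pi)$. For the same reason, convolution with $k^{-j}$ is bounded on $X$. In Problem B, $X$ also contains $(-1)^kk^{-j}$.

Consequently $s\mapsto a$ is bounded from $l^\theta$ to $X$. In Problem D, so is $s\mapsto(\alpha_k-\pi/2)$, extended evenly with value zero at $k=0$.

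**(X2)** Termwise multiplication is bounded on $X$. It corresponds to periodic convolution, and
$$(f*g)'=f'*g+\sum_x[f]_x\,g(\cdot-x).$$
Here $f'$ is the piecewise derivative, and $[f]_x$ are the jumps at $0$ and, in Problem B, at $\pi$. Induction gives the claim for integer $\theta$. Bilinear interpolation gives it for all $\theta$.

**(X3)** There is an integer $p>\theta+1$ such that $\sum(1+|k|)^\theta|c_k|^p\le C\|c\|_X^p$. For $\theta=0$ take $p=2$. For $\theta>0$ use $|c_k|\le C(1+|k|)^{-\min(\theta,1/4)}\|c\|_X$.

**Lemma 3.** *Let $M\ge2$ and $\mathcal E\subset\mathbb Z$. Let $a,b,c$ be complex sequences of $X$-norm at most $M$.*

(a) *If $|e^{c_k}|\le M$ for all $k$, then $\|e^c-1\|_X\le M^C$. If $|1+c_k|\ge1/M$ on $\mathcal E$, then $(1+c)^{-1}-1$ agrees on $\mathcal E$ with a sequence of norm at most $M^C$.*

(b) *Suppose $\operatorname{Re}(1+u_{kj})\ge1/M$ for $k\in\mathcal E$ and $j\ne k$. Then $D_k=e^{g_k}$ on $\mathcal E$ for some $g$ with $\|g\|_X\le M^C$.*

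(c) *If $a$ is odd, $b$ is even and $|\operatorname{Im}a_k|\le1$, then the series in (2) converges in $L^2(0,2\pi)$, and $\|\varphi\|_{\mathcal H}\le M^C$.*

*Proof.* (a) The Taylor polynomial of degree $p-1$ is controlled by (X2). The remainder is at most $M|c_k|^p$, and is controlled by (X3) and (X1).

(b) Expand $\log(1+u_{kj})$ to degree $p-1$ and sum over $j$. For $1\le m<p$,
$$\sum_{j\ne k}u_{kj}^m=\sum_{i=0}^m\binom mi(-1)^ia_k^{m-i}\sum_{j\ne k}\frac{a_j^i}{(k-j)^m}.$$
For $i=0$ the inner sum is a constant. So this sequence has norm at most $M^C$, by (X1) and (X2).

For $k\in\mathcal E$, the total remainder is at most
$$M\sum_{j\ne k}|u_{kj}|^p\le CM\Big(|a_k|^p+\sum_{j\ne k}\frac{|a_j|^p}{|k-j|^p}\Big).$$
By (X3) and $p>\theta+1$, its $\ell^1$ norm with weight $(1+|k|)^\theta$ is at most $M^C$. Define the remainder to be zero outside $\mathcal E$.

(c) The $k$-th term of the series equals
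$$b_k\cos kt+\sum_{j=1}^{p-1}\frac{t^j}{j!}(1+b_k)a_k^j\cos^{(j)}(kt)+r_k(t).$$
The sequence $(1+b)a^j$ has the parity of $j$ and has $X$-norm at most $M^C$. So the sum over $k\ge1$ of $(1+b_k)a_k^j\cos^{(j)}(kt)$ is a constant multiple of its Fourier series, and has $\mathcal H$-norm at most $M^C$. The first term is treated in the same way.

The integral form of the remainder gives $\|r_k\|_{\mathcal H}\le C(1+|b_k|)|a_k|^p(k+|a_k|)^\theta$. Sum this using (X3). ∎

## 5. Polynomial bounds for the Gelfand–Levitan map

**Lemma 4.** *Let $1\le T\le\pi$ and $M\ge2$. Suppose that complex functions $\varphi,f,g$ have norm at most $M$ in $H^\theta(0,2T)$, and that $\operatorname{Re}(I+F_T)\ge1/M$. Let $f^x(t)$ be one of $f(t)$, $f(x-t)$, $f(x+t)$, and similarly for $g^x$. Then*
$$B(x)=\langle(I+F_x)^{-1}f^x,g^x\rangle$$
*has norm at most $M^C$ in $H^\theta(0,T)\cap L^\infty$. In particular, $\|\mathcal G(\varphi)\|_{H^\theta(0,T)}\le M^C$.*

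*Proof.* Since $F_x$ is a compression of $F_T$, we have $\|(I+F_x)^{-1}\|\le M$. This gives the $L^\infty$ bound and settles $\theta=0$.

Let $\theta>0$. We use Slobodeckij norms and the standard product estimate
$$\|uv\|_{H^\beta}\le C\|u\|_{H^\gamma}\|v\|_{H^\beta}\qquad(\gamma>\tfrac12,\ 0\le\beta\le\gamma). \tag{9}$$
Its Fourier proof applies to any bounded bilinear product of Hilbert-valued functions.

Put $\mathbf f(x)=f(x\,\cdot)\in L^2(0,2)$, and define $\mathbf g,\boldsymbol\varphi$ likewise. Then
$$\|\mathbf f\|^2_{H^\theta((0,T);L^2)}=\int_0^2\|f(\tau\,\cdot)\|^2_{H^\theta(0,T)}\,d\tau\le CM^2 .$$
Indeed, a squared seminorm of order $\beta>0$ scales by the integrable factor $\tau^{2\beta-1}$. The squared $L^2$ norm is at most $C\tau^{-2/q}\|f\|_{L^q}^2$, where $q>2$ is chosen so that $H^\theta\subset L^q$.

Rescaling $(0,x)$ to $(0,1)$ gives
$$B(x)=x\big\langle(I+S(x))^{-1}U\mathbf f(x),V\mathbf g(x)\big\rangle .$$
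Here $U,V:L^2(0,2)\to L^2(0,1)$ are fixed bounded maps. The operator $S(x)$ is a fixed bounded linear image of $x\boldsymbol\varphi(x)$ in the Hilbert–Schmidt class. So $\|S\|_{H^\theta}\le CM$.

Suppose $\theta<1$. By (9), multiplication by $x^{1/2}$ is bounded on $H^\theta$. Hence $x^{1/2}\mathbf f$ and $x^{1/2}\mathbf g$ are bounded by $CM$ in $H^\theta$. They are also bounded by $CM$ pointwise. By the resolvent identity, increments of $B$ are at most $M^C$ times the increments of $(x^{1/2}\mathbf f,x^{1/2}\mathbf g,S)$. This bounds the seminorm of $B$.

Suppose $\theta\ge1$. The Hilbert–Schmidt valued function $Z=(I+S)^{-1}-I$ satisfies $Z'=-(I+Z)S'(I+Z)$. This first gives $\|Z\|_{H^1}\le M^C$. By (9), a polynomial bound in $H^\gamma$, $\gamma\ge1$, then gives one in $H^{\min(\gamma+1,\theta)}$. After finitely many steps $\|Z\|_{H^\theta}\le M^C$, and (9) bounds $B$. ∎

All our lower bounds come from the next lemma.

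**Lemma 5.** *There are absolute constants $\varepsilon_*,c>0$ with the following property. If $0<t\le1$, $\rho\ge1$ and $t^{1/2}\|\sigma\|_{L^2(0,t)}\le\varepsilon_*$, then*
$$\int_0^ty(x,\rho)^2dx\ge c\,t\min(1,\rho t)^2 .$$

*Proof.* Put $\omega=\max(\rho,1/t)$ and write (1) for the vector $(\omega y,y^{[1]})$. On $(0,t)$, the propagator for $\sigma=0$ has entries bounded by $1$. The perturbation has entries $\pm\sigma$ and $-\sigma^2/\omega$, with $L^1$ norms $O(\varepsilon_*)$. Gronwall's inequality gives
$$|y(x,\rho)-\sin\rho x|\le C\varepsilon_*\rho/\omega=C\varepsilon_*\min(1,\rho t).$$
Since $\int_0^t\sin^2\rho x\,dx\ge ct\min(1,\rho t)^2$, it suffices to take $\varepsilon_*$ small. ∎

## 6. Proof of Theorem B

**Upper bounds.** Put $M=h^{-C_1K}$ with $C_1$ large. Then $M$ dominates $1+r$ and $K/h$. Consider $s+\zeta v$ with $|\zeta|<1/M$.

On this disc, $\operatorname{Re}(1+u_{kj})\ge\eta/2$. By Lemma 2(a),(c), $|D_k|^{-1}\le M$. In Problem D, also $|\alpha_k|\ge h/2$. Lemma 3, together with (6) in Problem B, gives $\|b\|_X\le M^C$ and then $\|\varphi\|_{\mathcal H}\le M^C$.

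At $\zeta=0$, formula (3) and Lemma 2(b), applied to the odd function $\hat f$, give $I+F_\pi\ge M^{-C}$. The operator $F_\pi$ is linear in $\varphi$, and $\|F_\pi\|\le C\|\varphi\|_{L^2}$. By Schwarz's lemma, $\operatorname{Re}(I+F_\pi)\ge\frac12M^{-C}$ on a disc $|\zeta|<M^{-C'}$.

In Problem D, apply Lemma 4 with $T=\pi$. In Problem B, apply it with $T=\pi/2$, and also with $T=\pi$ and index $0$ to bound the mean in $\Pi$. In both cases $\|\Pi\mathcal G(\varphi)\|_\theta\le M^{C}$. Principle (P) gives the upper bounds.

**Lower bounds.** Let $n=\lfloor\frac12r^{2/(2\theta+3)}\rfloor$. Take
$$\rho_k=1+(k-1)\eta\quad(k\le n),\qquad \rho_k=k\quad(k>n).$$
In Problem D take $\alpha_k=\pi/2$. Then $\|s\|_\theta\le(2n)^\theta n^{3/2}\le r$, so $s\in\Omega(r,h)$. Moreover,
$$D_1=\prod_{j=2}^n\frac{\rho_j^2-1}{j^2-1}\le\eta^{n-1}\le h^{(n-1)/2}.$$
Apply Lemma 5 to $\sigma$ and $\sigma^*$, with $t=\min(1,\varepsilon_*^2\|\sigma\|_{L^2}^{-2})$. With (5), this gives
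$$c(1+\|\sigma\|_{L^2})^{-6}\le\min(\alpha_1,\alpha_1^*)\le\pi D_1/2 .$$
Thus $1+R\ge ch^{-(n-1)/12}$. Since the data $s=0$ belong to $\Omega(r,h)$ and give $\sigma=0$, we have $L\ge R/r$. Both lower bounds follow for $r\ge r_0$. ∎

## 7. Proof of Theorem A

We split off the finitely many degenerating terms of (2). On $(0,3\pi/4)$, the remaining terms define a problem that is well conditioned uniformly in $h$. The removed terms are then estimated one dyadic scale at a time, using the following basis.

**Lemma 6.** *Fix $n$, and let $0<z_1<\dots<z_m$ with $m\le n$. There are functions $f_1,\dots,f_m$ on $[0,2]$, holomorphic in parameters $z_k'$ with $|z_k'-z_k|<1$, such that:*

1. *$(\sin z_k't)_k=A\,(f_j(t))_j$ for a matrix $A=A(z')$. Its determinant is a fixed product of at most $n^2$ factors of the form $z_k'$ or $z_k'\pm z_j'$, $j<k$.*
2. *$|\partial_t^if_j|\le C_{n,i}(1+z_m)^i$ for all $i\ge0$.*
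3. *At $z'=z$, the $f_j$ are real and their Gram matrix in $L^2(0,\frac14)$ is at least $c_nI$.*

*Proof.* Take numbers $1=\Lambda_1<\dots<\Lambda_{n+2}$, depending only on $n$ and specified below. For some $i\le n+1$, none of the gaps in $0<z_1<\dots<z_m$ lies in $(\Lambda_i,\Lambda_{i+1}]$. Cut at the gaps larger than $\Lambda_{i+1}$. Each resulting group has diameter at most $n\Lambda_i$.

For the group attached to $0$, take the successive divided differences of $\lambda\mapsto\sin(\sqrt\lambda\,t)/\sqrt\lambda$ at the nodes $z_k'^2$. For every other group, take the successive divided differences of $z\mapsto\sin zt$ at its nodes $z_k'$. Newton's interpolation formula gives a triangular matrix $A$ with property 1. The Hermite–Genocchi integral formula gives property 2.

At $z'=z$, a real combination $\sum\gamma_jf_j$ has the form
$$g_0+\sum_\omega\operatorname{Im}(e^{i\omega t}g_\omega).$$
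Here $g_0$ comes from the first group, and $\omega$ runs over the least nodes of the other groups. The function $g_\omega$ is the corresponding combination of divided differences of $e^{izt}$ at the nodes $z_k-\omega\in[0,n\Lambda_i]$.

Within a group these divided differences are linearly independent, even when nodes coincide. Indeed, the $j$-th vanishes at $t=0$ to order exactly $2j-1$ in the first group, and exactly $j-1$ in the others. By compactness, their Gram matrices are bounded below, and their $C^1$ norms are bounded above, in terms of $n$ and $\Lambda_i$.

The frequencies $\omega$ and their nonzero differences exceed $\Lambda_{i+1}$ in modulus. Integrating the oscillating terms by parts gives
$$\Big\|\sum\gamma_jf_j\Big\|^2\ge\Big(c(n,\Lambda_i)-\frac{C(n,\Lambda_i)}{\Lambda_{i+1}}\Big)\sum\gamma_j^2 .$$
Choose each $\Lambda_{i+1}$ large enough in terms of $\Lambda_i$. ∎

From now on, constants may depend on $\theta$ and $r$, but not on $h$, $s$ or $v$.

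### Step 1. The size of the weights

There is $\delta\in(0,1)$ such that, on $\Omega(r,0)$,
$$\rho_{k+N}-\rho_k\ge\delta\qquad(k\ge1). \tag{10}$$
In Problem D with $\nu=0$ we may also assume $\alpha_k\ge\delta$.

For $\theta>0$, this follows from the weak compactness of $\Omega(r,0)$ and the uniform decay of $s_k$ on that set.

For $\theta=0$, making $n$ consecutive $\rho_k$ equal requires $\sum a_k^2\ge n(n^2-1)/12$ over that block. Equality is attained by collapsing the block to its midpoint, *at any location*. This gives the formulas for $N$ stated in Section 1. A block of $N+1$ points with diameter $d$ has
$$\Big(\sum a_k^2\Big)^{1/2}\ge\Big(\frac{N(N+1)(N+2)}{12}\Big)^{1/2}-d\sqrt{N+1},$$
which gives (10). In Problem D, $N=1$ forces $r^2<\frac12$, so $\alpha_k\ge\pi/2-r>\frac12$ and $\nu=0$.

If $\nu=0$, it follows that $\Omega(r,0)\subset\Omega(r,h_0)$ for some $h_0>0$. Since $R$ and $L$ are positive and nonincreasing in $h$, Theorem B settles this case. Assume from now on that $\nu\ge1$.

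By (10), at most $N-1$ other points lie within distance less than $\delta/2$ of $\rho_k$. Lemma 2(a) gives $D_k\ge ch^{N-1}$. We now use (6) in Problem B, and (5) with $h\le\alpha_k\le C$ in Problem D. In both cases
$$1/\alpha_k\le Ch^{-\nu},\qquad 1/\alpha_k^*\le Ch^{-\nu}. \tag{11}$$

Put $\ell=h^{\nu/3}$ if $\theta>0$, and $\ell=h^\nu$ if $\theta=0$. In Steps 2–5 we construct $\sigma_\zeta$ on a disc $|\zeta|<\varepsilon h$ with
$$\|\sigma_\zeta\|_\theta\le C\ell^{-\theta-1/2}=Ch^{-\nu\kappa},\qquad \|\sigma_\zeta\|_{L^2}\le C\ell^{-1/2}. \tag{12}$$
By (P), this proves the upper bounds.

We work on $(0,3\pi/4)$ with the weights $w_k=1/\alpha_k$. In Problem D we also run the argument with $w_k=1/\alpha_k^*$. Put $T_0=\pi/2$ in Problem B and $T_0=3\pi/4$ in Problem D.

By separation, Lemma 2(c), and the bound $\alpha_k\ge h$ in Problem D, for small $\varepsilon$ and $|\zeta|<\varepsilon h$,
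$$w_k,\quad \rho_k,\quad \rho_k\pm\rho_j\ \ (1\le j<k)\quad\text{change by factors }1+O(\varepsilon). \tag{13}$$

Bounds below are first obtained on a disc $|\zeta|<\varepsilon_0h$, with $\varepsilon_0$ small and fixed. By Schwarz's lemma, a quantity bounded there changes by $O(\varepsilon)$ on the smaller disc $|\zeta|<\varepsilon h$.

### Step 2. A well-conditioned background

At $\zeta=0$, let $J$ be the set of $k\ge1$ such that $\max(|a_{k-1}|,|a_k|,|a_{k+1}|)>\frac18$ or, in Problem D, $\alpha_k<1$. Then $\#J\le C$. If $\theta>0$, the elements of $J$ are also at most $C$.

Up to an additive constant, which $\Pi\mathcal G$ ignores,
$$\varphi=\varphi^0+\varphi^1,\qquad \varphi^1(t)=\frac12\sum_{k\in J}w_k(\cos\rho_kt-1).$$
Here $\varphi^0$ is given by (2) with $b_k$ replaced by $-1$ for $k\in J$. We claim that
$$\|\varphi^0\|_{\mathcal H}\le C,\qquad \operatorname{Re}(I+F^0_{3\pi/4})\ge c. \tag{14}$$

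For $k\notin J$ and $\zeta=0$, the point $\rho_k$ is at distance at least $\frac34$ from all other $\rho_j$. Since $a$ is bounded, $\operatorname{Re}(1+u_{kj})\ge c$ for these $k$ on the whole disc.

The number $1+b_k$ is $D_k^{-1}$, $\pi/(2\alpha_k)$ or $(2\alpha_k/\pi)D_k^{-2}$, according to the case. By Lemma 3(a),(b) and (X2), $b$ agrees outside $\pm J\cup\{0\}$ with a sequence bounded in $X$. Also $|w_k|\asymp1$ for $k\notin J$. Bounded changes on $\pm J\cup\{0\}$ have bounded $X$-norm. Lemma 3(c) now gives the first bound in (14).

It suffices to prove the second bound at $\zeta=0$. Let $f\in L^2(0,3\pi/4)$ be real, and put
$$g(z)=\prod_{k\in\pm J}\sin\beta(z-k),\qquad \beta=\frac{\pi}{8(\#J+1)}.$$
Then $\hat fg\in PW_\pi$, and $|g|\le1$ on $\mathbb R$.

Sample $\hat fg$ at $\rho_k$ for $k\notin\pm J$, and at $k$ for $k\in\pm J$. These points are within $\frac18$ of the corresponding integers, and $\hat fg$ vanishes on $\pm J\cup\{0\}$. Kadec's $\frac14$-theorem gives
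$$\sum_{k\ge1,\ k\notin J}\hat f(\rho_k)^2\ge c\|\hat fg\|^2_{L^2(\mathbb R)} .$$

On the Fourier side, each factor of $g$ acts, up to a constant, as $u\mapsto u(\cdot+\beta)-e^{i\gamma}u(\cdot-\beta)$. For $u$ supported in $[-\pi,\pi]$, telescoping recovers $u$ on that interval from at most $1+\pi/\beta$ translates of its image, with unimodular coefficients. Hence $\|\hat fg\|\ge c\|f\|$.

Formula (3) holds for $F^0$ with the sum restricted to $k\notin J$. This proves (14).

### Step 3. The finite-rank correction

Let $e_k(t)=\sin\rho_kt$ and $W=\operatorname{diag}(w_k)_{k\in J}$. For $j,k\in J$ put
$$G_{jk}(x)=\langle(I+F_x^0)^{-1}e_j,e_k\rangle,\qquad U_k(x)=e_k(x)-\langle(I+F_x^0)^{-1}F^0(x,\cdot),e_k\rangle .$$
We have $F_x=F_x^0+\sum_Jw_k\langle\cdot,e_k\rangle e_k$. So $I+F_x$ is invertible exactly when $\Theta(x):=\det(I+WG(x))\ne0$. In that case
$$\mathcal G(\varphi^0+\varphi^1)=\mathcal G(\varphi^0)-2Q,\qquad Q=U^{\mathsf T}(W^{-1}+G)^{-1}U. \tag{15}$$

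To verify (15), let $V:\mathbb C^J\to L^2(0,x)$ have columns $e_k$. Evaluate the bilinear form of
$$\begin{pmatrix}I+F_x^0&V\\V^{\mathsf T}&-W^{-1}\end{pmatrix}^{-1}$$
on the vector $(F^0(x,\cdot),(e_k(x))_k)$ in two ways, by eliminating either block. Then use $\varphi^1(2x)=-\sum_Jw_ke_k(x)^2$.

Expanding in principal minors, with $w_E=\prod_{k\in E}w_k$, we obtain
$$\Theta=\sum_{E\subset J}w_E\det G_E,\qquad \Theta Q=\sum_{E\subset J}w_E\big[\det(G_E+U_EU_E^{\mathsf T})-\det G_E\big]. \tag{16}$$

### Step 4. Estimates on each scale

Put $Q_d(\xi)=dQ(d\xi)$. We claim that $\Theta\ne0$ on $(0,3\pi/4)$, and that

* (i) $\|Q_d\|_{L^\infty(1/4,1)}\le C$ for $\ell\le d\le3\pi/4$;
* (ii) $\|Q_d\|_{H^\theta(1/4,1)}\le C$ for $\ell\le d\le T_0$;
* (iii) $\|Q_\ell\|_{H^\theta(0,1)}\le C$.

By (4), $Q_d$ is the correction (15) for the background $\varphi_d^0$, frequencies $d\rho_k$ and weights $dw_k$. The coercivity in (14) is unchanged by scaling. The function $\varphi^0_d$ is bounded in $L^2(0,2)$, and also in $H^\theta(0,2)$ when $d\le T_0$.

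For each $E\subset J$, apply Lemma 6 to the frequencies $d\rho_k$, $k\in E$. Define $\Gamma_E$ and $v_E$ like the rescaled $G_E$ and $U_E$, with the functions $f_j$ in place of the sines. Then $G_E=A_E\Gamma_EA_E^{\mathsf T}$ and $U_E=A_Ev_E$. So (16) becomes
$$Q_d=\frac{\sum_Ep_E\big[\det(\Gamma_E+v_Ev_E^{\mathsf T})-\det\Gamma_E\big]}{\sum_Ep_E\det\Gamma_E},\qquad p_E=d^{\#E}w_E(\det A_E)^2. \tag{17}$$

The numbers $p_E$ do not depend on $\xi$. They are positive at $\zeta=0$. By (13) and property 1 of Lemma 6, $p_E(\zeta)=p_E(0)(1+O(\varepsilon))$.

By Lemma 4 and property 2, the entries of $\Gamma_E$ and $v_E$ are bounded in $L^\infty(0,1)$. For $d\le T_0$ they are also bounded in $H^\theta(0,1)$. Here we use that the frequencies are bounded when $\theta>0$.

At $\zeta=0$, the operator $(I+F^0_x)^{-1}$ is self-adjoint and bounded below by a positive constant. Property 3 gives $\Gamma_E(\xi)\ge cI$ for $\frac14\le\xi\le1$. For small $\varepsilon$ it follows that
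$$\operatorname{Re}\sum_Ep_E\det\Gamma_E\ge c\sum_Ep_E(0)\qquad(|\zeta|<\varepsilon h).$$

Divide the numerator and denominator of (17) by $\sum_Ep_E(0)$. Both are then bounded in $L^\infty$, and in $H^\theta$ if $d\le T_0$. The denominator has real part at least $c$. Products, and reciprocals of functions bounded away from zero, preserve bounded sets of $H^\theta\cap L^\infty$. This proves (i), (ii), and $\Theta\ne0$ on $(\ell/4,3\pi/4)$.

For (iii), consider
$$\varphi^1_\ell(t)=\frac12\sum_{k\in J}\ell w_k(\cos\ell\rho_kt-1).$$
This function is bounded in $H^\theta(0,2)$ by (11). Indeed, for $\theta=0$ we have $\ell|w_k|\le C$. For $\theta>0$, the bracket and its derivatives are $O(\ell^2)$, and $\ell^3|w_k|\le C$.

At $\zeta=0$ we have $I+F_\ell\ge I+F_\ell^0\ge c$. Hence $\operatorname{Re}(I+F_\ell)\ge c/2$ for small $\varepsilon$, and $\Theta\ne0$ on $(0,\ell]$. Apply Lemma 4 with $T=1$ to $\varphi_\ell^0$ and to $\varphi^0_\ell+\varphi^1_\ell$. By (15), this proves (iii).

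### Step 5. Summation

Cover $(0,T_0)$ by $(0,\ell)$ and the intervals $(d/4,d)$, where $d=2^{-j}T_0\ge\ell$. Take a smooth dyadic partition of unity subordinate to this cover. By (ii), (iii) and scaling,
$$\|Q\|_{H^\theta(0,T_0)}\le C\ell^{-\theta-1/2}+C\sum_dd^{-\theta-1/2}\le C\ell^{-\theta-1/2}.$$
Similarly, (i) and (iii) give $\|Q\|_{L^2(0,3\pi/4)}\le C\ell^{-1/2}$.

By (14) and Lemma 4, $\mathcal G(\varphi^0)$ is bounded in both spaces. So $\Pi\mathcal G(\varphi)$ satisfies the same two estimates as $Q$.

In Problem B this is (12). In Problem D, the argument with $\alpha_k^*$ gives the same estimates for a holomorphic extension of $\sigma^*$. After reflection, this covers $(\pi/4,\pi)$. For admissible real data both constructions give $\sigma$, normalized to have mean zero on $(\pi/4,3\pi/4)$. Gluing them with a fixed partition of unity proves (12).

### Step 6. Lower bounds

By monotonicity, it suffices to consider small $h$. Choose $s^\circ\in\Omega(r,0)$ and an index $k$ as follows.

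* If $N\ge2$, take $\rho_k=\dots=\rho_{k+N-1}$. In Problem D, also set every $\alpha_j$ equal to $\pi/2$, which does not increase the norm. If $\theta=0$, use the collapsed block of Step 1, placed at an index $k\ge1/\ell$.
* If $N=1$, take $\alpha_k=0$. This case occurs only in Problem D with $\theta>0$.

Then $s=(1-\eta)s^\circ$ belongs to $\Omega(r,h)$. In the first case the block has gaps exactly $\eta$, so $D_k\le Ch^{N-1}$ by Lemma 2(a). In the second case $\alpha_k=\pi h/2$. By (5) and (6), in all cases $\min(\alpha_k,\alpha_k^*)\le Ch^\nu$. Replacing $\sigma=\sigma(s)$ by $\sigma^*$ if necessary, we may assume $\alpha_k\le Ch^\nu$.

Put $t=\Lambda\ell$, where $\Lambda\ge1$ is a large constant and $h$ is so small that $t\le1$. We have $\rho_k\ge1$, and $\rho_k\ge1/\ell$ when $\theta=0$. Therefore
$$t\min(1,\rho_kt)^2\ge\Lambda h^\nu .$$
For large $\Lambda$, the conclusion of Lemma 5 contradicts $\alpha_k\le Ch^\nu$. Its hypothesis must fail, so
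$$\|\sigma\|_{L^2(0,\Lambda\ell)}\ge c\,\ell^{-1/2}. \tag{18}$$

For $\theta=0$, this is the required bound $\|\sigma\|_0\ge ch^{-\nu\kappa}$.

For $\theta>0$, put $\beta=\min(\theta,\frac14)$ and work on $(0,\pi/2)$. Hölder's inequality, the embedding $H^\beta\subset L^{2/(1-2\beta)}$ and interpolation give
$$\|\sigma\|_{L^2(0,\Lambda\ell)}\le C\ell^\beta\|\sigma\|_{H^\beta}\le C\ell^\beta\|\sigma\|_{L^2}^{1-\beta/\theta}\|\sigma\|_\theta^{\beta/\theta}.$$
Insert (18) and the $L^2$ bound in (12). This gives $\|\sigma\|_\theta\ge c\,\ell^{-\theta-1/2}$.

Thus in all cases $\|\sigma(s)\|_\theta\ge c_1h^{-\nu\kappa}$, which is the lower bound for $R$.

Finally, put $\tilde s=(1-\Lambda'\eta)s$ with a large constant $\Lambda'$. For small $h$ we have $\tilde s\in\Omega(r,\Lambda'h)\subset\Omega(r,h)$. The upper bound for $R$ gives
$$\|\sigma(\tilde s)\|_\theta\le C(\Lambda'h)^{-\nu\kappa}\le\tfrac12c_1h^{-\nu\kappa}.$$
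Since $\|s-\tilde s\|_\theta\le2\Lambda'rh$, we conclude that $L(r,h)\ge ch^{-1-\nu\kappa}$. This completes the proof of Theorem A. ∎
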